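\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
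\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\MU}{\boldsymbol{\mu}}
\newcommand{\PI}{\boldsymbol{\Pi}}
\newcommand{\id}{\mathbf{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tnorm}[1]{\vert\vert\vert #1\vert\vert\vert}

\allowdisplaybreaks

\title{Interpolation by Gradient Descent under Near-minimal Overparameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how many parameters a two-layer neural network needs for plain gradient descent, started from the standard Gaussian initialization, to interpolate $n$ random data points in dimension $d$. For smooth activations and $d\le n\lesssim d^2$, Oymak and Soltanolkotabi proved that of the order of $n^2$ parameters suffice, observed that of the order of $n$ suffice in experiments, and left the gap open. We close it up to logarithmic factors for Gaussian labels and a wider class of random labels: gradient descent converges geometrically to zero loss as soon as the network has $Cn\log^8(d)$ parameters. The output layer is not inflated and the algorithm is not modified. We also show that such a result cannot hold for all labels. For $n$ slightly below $d$, there are labels in $\{-1,1\}$ for which the same rate fails with $n^2/\mathrm{polylog}(n)$ parameters. Our main tool is an operator norm bound for masked covariance estimation from dependent samples, which controls the tangent kernel along the entire trajectory.
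\end{abstract}

\section{Introduction}

Neural networks trained by gradient methods can fit labels that are pure noise, although the training loss is not convex \cite{ZBHRV}. The basic model for this phenomenon is the two-layer network
\[
f_{\W}(\x)=\frac{1}{\sqrt m}\sum_{k=1}^m a_k\,\phi(\ip{\w_k}{\x}),
\]
where $\W\in\R^{m\times d}$ has rows $\w_k$, the width $m$ is even, and the outer weights are fixed to $a_k=1$ for $k\le m/2$ and $a_k=-1$ otherwise. Given inputs $\x_1,\dots,\x_n\in\mathbb S^{d-1}$ and labels $\y\in\R^n$, one draws $\W_0$ with i.i.d.\ standard Gaussian entries and iterates
\begin{equation}\label{eq:GD}
\W_{t+1}=\W_t-\eta\nabla\Lc(\W_t),\qquad \Lc(\W)=\frac12\sum_{i=1}^n\big(f_{\W}(\x_i)-y_i\big)^2 .
\end{equation}
If $\phi$ is smooth and $md<n$, then the label vectors that can be interpolated form a Lebesgue null set. The question is whether \eqref{eq:GD} succeeds once $md$ is not much larger than $n$.

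Early convergence guarantees required $m$ to be a large power of $n$, see e.g.\ \cite{DZPS}. Oymak and Soltanolkotabi \cite[Corollary 2.2]{OS} considered the softplus activation, uniformly distributed inputs, $d\le n\le cd^2$, and any labels normalized to $\|\y\|_2=\sqrt n$. They proved convergence at the rate $(1-cd/n)^t$ provided that
\begin{equation}\label{eq:OS}
md\gtrsim n^2 .
\end{equation}
For $n\lesssim d$ their condition becomes $m\gtrsim n$. Their experiments indicate that $md\gtrsim n$ is enough, and they left this gap open. The question is raised again by Montanari and Zhong \cite[Question Q2]{MZ}, who showed that the tangent kernel \emph{at initialization} has its smallest eigenvalue bounded below if $md\ge n\,\mathrm{polylog}(md)$. For Gaussian labels, Montanari and Urbani \cite{MU} predict by non-rigorous methods, in a closely related model, that gradient flow interpolates with $md$ proportional to $n$.

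Rigorous results with fewer parameters than in \eqref{eq:OS} change the setting. Song et al.\ \cite{SRPEC} reach the order $n^{3/2}$ by training both layers from suitably scaled initializations. Nearly linear parameter counts are obtained in \cite{BAM,Dan19} by inflating the output layer, which forces the training to follow its linearization \cite{COB}. Daniely \cite{Dan20} uses a single step from an orthogonal initialization and fits only the signs of the labels, and \cite{GWZ} relies on polynomial activations. We know of no result that gives zero loss for \eqref{eq:GD} with a nearly linear number of parameters.

The obstacle is that the weights travel a distance of order $\sqrt n$, while the Jacobian of the network is only known to be Lipschitz with a constant of order $\sqrt{n/(md)}$. Comparing the Jacobian to its initial value therefore leads to \eqref{eq:OS}. We avoid this comparison. Instead, we regard the tangent kernel at each time as a masked sample covariance matrix, with the neurons as samples, and analyze it by the method that Dirksen, Maly, and Rauhut \cite{DMR} developed for one-bit covariance estimation.

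\subsection{Notation}

We write $a\lesssim b$ if $a\le C'b$ for a constant $C'$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The permitted dependence of such constants is stated in each section. We use $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Euclidean norm of a matrix or tensor, and $[\xi]_q=(\E|\xi|^q)^{1/q}$. Scalar functions act entry-wise, $\sign(0)=1$, $\mathbf 1$ is the all-ones vector, and $G$ is a standard Gaussian variable. The Hadamard product is denoted by $\odot$. By Schur's product theorem it preserves positive semidefiniteness, and
\begin{equation}\label{eq:Schur}
\|\A\odot\B\|\le\big(\max_iA_{ii}\big)\|\B\|\qquad\text{if }\A\succeq0 .
\end{equation}
The matrix $\X\in\R^{n\times d}$ has rows $\x_i$, and $\M=\X\X^T$. We set $F(\W)=(f_{\W}(\x_i))_{i=1}^n$ and $\rr_t=F(\W_t)-\y$, and let $\J(\W)$ be the derivative of $F$, so that $\nabla\Lc(\W_t)=\J(\W_t)^T\rr_t$. The tangent kernel is
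\begin{equation}\label{eq:kernel}
\K(\W)=\J(\W)\J(\W)^T=\M\odot\frac1m\sum_{k=1}^m\phi'(\X\w_k)\phi'(\X\w_k)^T .
\end{equation}
For $\cc\in\R^n$ we put $\Phi_{\cc}(\w)=\sum_ic_i\phi(\ip{\w}{\x_i})$. The $k$-th row of $\J(\W)^T\cc$ is $m^{-1/2}a_k\nabla\Phi_{\cc}(\w_k)$.

We call $\phi\in C^\infty(\R)$ \emph{admissible} if it is not affine, each derivative $\phi^{(j)}$ with $j\ge1$ is bounded, $\phi'''$ is integrable, and $\E\phi'(G)\neq0$. Softplus, the sigmoid, $\tanh$, GELU, and SiLU are admissible.

\subsection{Convergence of gradient descent}

We consider labels of the form $\y=\Psi(\g')$, where $\Psi$ is odd and $B$-Lipschitz and $\g'$ is a standard Gaussian vector of any dimension. Examples are i.i.d.\ centered Gaussian labels and i.i.d.\ labels that are uniform on $[-1,1]$. We assume that $\X$, $\W_0$, and $\g'$ are independent.

\begin{theorem}\label{thm:GD}
Let $\phi$ be admissible, $p\in\mathbb N$, and $B>0$. There are $c,C>0$, depending only on $\phi,p,B$, with the following property. Let $d\ge C$ and $n\le d^p$, let $\x_1,\dots,\x_n$ be i.i.d.\ uniform on $\mathbb S^{d-1}$, and let $\y$ be as above. If
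\begin{equation}\label{eq:width}
m\ge C\Big(1+\frac nd\Big)\Big(1+\frac n{d^2}\Big)\log^8(d)\qquad\text{and}\qquad d^{-p}\le\eta\le\frac{c}{1+n/d},
\end{equation}
then with probability at least $1-d^{-10}$ the iterates \eqref{eq:GD} satisfy
\[
\K(\W_t)\succeq c\,\id\qquad\text{and}\qquad\Lc(\W_t)\le(1-c\eta)^t\Lc(\W_0)\qquad\text{for all }t\ge0,
\]
and they converge to a network that interpolates the data.
\end{theorem}

For $d\le n\le d^2$, which contains the range of \eqref{eq:OS}, the condition on the width reads
\[
md\gtrsim n\log^8(d).
\]
For Gaussian labels this is optimal up to the logarithmic factor. The largest permitted step size and the resulting rate are of the same order as in \cite{OS}. For $n\le d$ a polylogarithmic width suffices.

We prove Theorem~\ref{thm:GD} by showing that, with high probability, the trajectory agrees with a Lipschitz function of the Gaussian vector $(\W_0,\g')$. This keeps the tangent kernel close to its mean. It also makes the residual behave like noise, so that the non-convex part of the Hessian of $\Lc$ is small, which in turn preserves the Lipschitz property.

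Unlike \eqref{eq:OS}, Theorem~\ref{thm:GD} does not apply to all labels. The next result shows that some restriction is necessary, even for bounded labels that do not depend on the initialization.

\begin{proposition}\label{prop:LB}
Let $\phi(z)=\log(1+e^z)$, let $\x_1,\dots,\x_n$ be i.i.d.\ uniform on $\mathbb S^{d-1}$, and set $y_1=-1$ and $y_i=\sign\ip{\x_i}{\x_1}$ for $i\ge2$. For suitable absolute constants $c,C>0$, suppose that $d\ge C$, $T\ge1$, $0<\eta\le c$,
\[
n\le\frac{d}{CT^2\log(d)},\qquad\text{and}\qquad CT^4\log^2(d)\le m\le\frac{n^2}{Cd\log^2(d)} .
\]
Then with probability at least $1-1/d$ we have $\Lc(\W_t)\ge1/8$ whenever $1\le\eta t\le T$.
\end{proposition}

Take $T=\log^2(d)$ and choose $n$ and $m$ as large as permitted. Then $md\ge n^2/\mathrm{polylog}(n)$. Since $\Lc(\W_0)\lesssim n\log(d)$ with high probability, the conclusion of Theorem~\ref{thm:GD} fails. In this regime the condition of \cite{OS} is thus sharp up to logarithms for worst-case labels, whereas random labels need only $n\,\mathrm{polylog}(n)$ parameters.

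\begin{remark}
There is also an elementary obstruction for $n\ge d$. If $\phi=\tanh$, then $|f_{\W}|\le\sqrt m$. Hence the labels $\y=(\sqrt n,0,\dots,0)$ cannot be interpolated when $m<n$.
\end{remark}

\subsection{Masked covariance estimation from dependent samples}

The kernel \eqref{eq:kernel} is the masked second moment matrix of the samples $\X\w_k$ after they have passed through the ``quantizer'' $\phi'$. The mask is $\M$. At initialization the samples are independent, and matrix concentration inequalities apply directly \cite{MZ,OS}. Training couples the samples and changes their distribution. Our second main result allows for both effects.

\begin{theorem}\label{thm:kernel}
Let $\phi$ be admissible, and let $\X$ be a fixed matrix with unit rows such that $\|\M^{\odot\theta}-\id\|\le1/2$ for an integer $\theta\ge2$. Let $\g=(\g_1,\dots,\g_m,\g')$ be standard Gaussian, with $\g_k\in\R^d$. Let $\W=\W(\g)$ be $\Gamma$-Lipschitz with respect to the Frobenius norm, and let each $\w_k-\g_k$ be a $\frac12$-Lipschitz function of $\g$. Assume that
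\[
\frac1m\sum_{k=1}^m\E\,\phi^{(\theta)}(\ip{\w_k}{\x_i})^2\ge\nu>0\qquad\text{for all }i .
\]
Then $\Sm=\E\K(\W)$ satisfies $\Sm\succeq c\,\id$. Moreover, if $q\ge\max\{2,\log n\}$ and $m\ge\Gamma^2\|\M\|q$, then
\[
\Big[\big\|\Sm^{-1/2}\K(\W)\Sm^{-1/2}-\id\big\|\Big]_q\le C\,\Gamma\sqrt{\frac{\|\M\|\,q}{m}} .
\]
The constants $c,C>0$ depend only on $\phi,\theta,\nu$.
\end{theorem}

The proof adapts the scheme of \cite{DMR}. There, a nonlinearity is resolved into a hierarchy of Hadamard powers. The low orders are treated by repeated matrix concentration, using $\M\odot\uu\uu^T=\diag(\uu)\M\diag(\uu)$, and the high orders by Schur's theorem. In our setting the hierarchy comes from differentiating \eqref{eq:kernel} with respect to the weights, since each derivative raises the mask to the next Hadamard power.

Several other ingredients are also borrowed. The normalization by $\Sm$ appears in \cite{MZ}, and concentration of matrix-valued functions of Gaussian vectors is studied in \cite{HT,Pis}. The use of weak convexity to prove stability of gradient descent for shallow networks is found in \cite{RK}. Leave-one-out trajectories were used for non-convex gradient descent in \cite{MWCC}.

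\subsection{Outline}

In Section~\ref{sec:GD} we deduce Theorem~\ref{thm:GD} from Theorem~\ref{thm:kernel}. Section~\ref{sec:LB} treats Proposition~\ref{prop:LB}, and Section~\ref{sec:kernel} contains the proof of Theorem~\ref{thm:kernel}. Section~\ref{sec:conclusion} lists the cases that remain open. Routine estimates for random inputs are proved in the Appendix.

\section{Proof of Theorem~\ref{thm:GD}}\label{sec:GD}

We abbreviate
\[
\ell=\log(d),\qquad\kappa=1+\frac nd,\qquad\Lambda=1+\frac n{d^2},
\]
so that $\kappa/d\le\Lambda$ and $m\ge C\kappa\Lambda\ell^8$. Implicit constants and the constants $C_0,C_1,C_2,C'$ depend only on $\phi,p,B$. They do not depend on the constant $C$ in Theorem~\ref{thm:GD}, which is chosen last.

The non-convexity of $\Lc$ is measured by the seminorm
\[
\|\cc\|_H=\sup_{\w\in\R^d}\|\nabla^2\Phi_{\cc}(\w)\|=\sup_{\w\in\R^d,\ \vv\in\mathbb S^{d-1}}\Big|\sum_{i=1}^nc_i\,\phi''(\ip{\w}{\x_i})\ip{\vv}{\x_i}^2\Big|
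\]
of the residual. We introduce an auxiliary iteration in which the residual is clipped in this seminorm. It is a globally Lipschitz function of $\g=(\W_0,\g')$ (Lemma~\ref{lem:Lipschitz}). A leave-one-out argument (Lemma~\ref{lem:LOO}) supplies the remaining hypothesis of Theorem~\ref{thm:kernel}. We then show by induction that, with high probability, no clipping takes place, so that the auxiliary iteration is gradient descent. After a time of order $\ell$ the loss is so small that a deterministic argument applies.

Set $\theta=2p+1$ and $\nu=\frac12\E\phi^{(\theta)}(G)^2$. We have $\nu>0$, because a polynomial with bounded derivative is affine. Choose $\lambda\in(0,1]$ such that Theorem~\ref{thm:kernel} gives $\Sm\succeq2\lambda\id$ for these $\theta$ and $\nu$. Put
\[
T=\frac{(p+2)\ell}{\lambda},\qquad N=\lceil T/\eta\rceil .
\]
As we may assume $\eta\le1$, we have $\eta(N+1)\le2T$ and $N+1\le d^{p+1}$. Let $\W_t^{(i)}$ be the iterates \eqref{eq:GD}, started from $\W_0$, for the loss without its $i$-th term. Let $\Ic$ be the event that
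\begin{equation}\label{eq:I}
\|(\W^{(i)}_t-\W_0)\x_i\|_2\le C_1\sqrt{\ell/d}\;\|\W_t^{(i)}-\W_0\|_F\qquad\text{for all }i\le n,\ t\le N .
\end{equation}

\begin{lemma}\label{lem:data}
For suitable $C_0,C_1$ and $\tau\simeq\sqrt{\ell/d}$, the matrix $\X$ has the following properties with probability at least $1-d^{-11}$.
\begin{enumerate}
\item[(i)] $\|\X\|^2\lesssim\kappa$. If $n\ge C_0d$, then $\X^T\X\succeq\frac\kappa4\id$.
\item[(ii)] $\|\M^{\odot\theta}-\id\|\le1/2$.
\item[(iii)] $\|\M^{\odot2}-d^{-1}\mathbf1\mathbf1^T\|\lesssim\Lambda\ell$.
\item[(iv)] $\sum_i(\ip{\vv}{\x_i}^2-\tau^2)_+\lesssim1$ for all $\vv\in\mathbb S^{d-1}$.
\item[(v)] $\PP[\Ic^c\mid\X]\le1/d$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. For the rest of this section we fix such an $\X$, and all probabilities refer to $\g$. Let $\beta=\|\phi'\|_\infty\|\X\|\lesssim\sqrt\kappa$. Each row of $\J(\W)^T\cc$ has norm at most $\beta\|\cc\|_2/\sqrt m$, so $F$ is $\beta$-Lipschitz. Each coordinate of $F$ is $\|\phi'\|_\infty$-Lipschitz. We choose $c$ in \eqref{eq:width} so small that $\eta\beta^2\le1/4$.

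We next recall two Gaussian inequalities.

\begin{lemma}\label{lem:Gauss}
Let $\uu$ be a $\Gamma$-Lipschitz function of a standard Gaussian vector, and let $H$ be a continuously differentiable Lipschitz map between Euclidean spaces. Then
\begin{equation}\label{eq:Poincare}
\Var(H(\uu)):=\E\|H(\uu)-\E H(\uu)\|_F^2\le\Gamma^2\,\E\|\nabla H(\uu)\|_F^2 .
\end{equation}
If $\z$ is an independent standard Gaussian vector, then for every seminorm $\tnorm{\cdot}$ and every $q\ge1$,
\begin{equation}\label{eq:Pisier}
\big[\tnorm{H(\uu)-\E H(\uu)}\big]_q\le\frac{\pi\Gamma}2\big[\tnorm{\nabla H(\uu)\z}\big]_q .
\end{equation}
\end{lemma}
\begin{proof}
When $\uu$ is itself standard Gaussian and $\Gamma=1$, these are the Gaussian Poincar\'e inequality and the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}. Both hold for all Lipschitz maps, so we can apply them to $H\circ\uu$ and use the chain rule. For \eqref{eq:Pisier} we also use that for a fixed matrix $\A$, standard Gaussian vectors $\z,\z'$, and any seminorm,
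\begin{equation}\label{eq:compare}
\big[\tnorm{\A\z}\big]_q\le\|\A\|\,\big[\tnorm{\z'}\big]_q .
\end{equation}
This follows from Jensen's inequality, as $\|\A\|\z'$ is distributed as the sum of $\A\z$ and an independent centered Gaussian vector.
\end{proof}

In particular, a centered real $\Gamma$-Lipschitz function $\xi$ of $\g$ satisfies $[\xi]_q\lesssim\Gamma\sqrt q$.

To estimate $\|\cdot\|_H$ we write $\phi''$ as a superposition of shifted one-bit quantizers, in the spirit of the dithering identity in \cite{DMR}. Define
\[
\|\cc\|_*=\sup_{\w\in\R^d,\ u\in\R,\ \vv\in\mathbb S^{d-1}}\Big|\sum_{i=1}^nc_i\,\sign(\ip{\w}{\x_i}-u)\min\{\ip{\vv}{\x_i}^2,\tau^2\}\Big| .
\]

\begin{lemma}\label{lem:norms}
For all $\cc\in\R^n$,
\[
\|\cc\|_H\lesssim\|\cc\|_\infty+\|\cc\|_*,\qquad\|\cc\|_*\lesssim\sqrt{\kappa\ell/d}\;\|\cc\|_2,\qquad\|\cc\|_H\lesssim\sqrt{\Lambda\ell}\;\|\cc\|_2 .
\]
If $\z$ is standard Gaussian in $\R^n$ and $1\le q\le d$, then $[\|\z\|_*]_q\lesssim\sqrt\kappa\,\ell$.
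\end{lemma}
\begin{proof}
Since $\phi'''$ is integrable, $\phi''$ has limits at $\pm\infty$. They vanish because $\phi'$ is bounded. Therefore
\[
\phi''(z)=\frac12\int_\R\phi'''(u)\,\sign(z-u)\,du .
\]
Together with Lemma~\ref{lem:data}(iv) this gives the first estimate. The vector $\bb(\vv)$ with entries $\min\{\ip{\vv}{\x_i}^2,\tau^2\}$ satisfies $\|\bb(\vv)\|_2\le\tau\|\X\|\lesssim\sqrt{\kappa\ell/d}$. This gives the second estimate, and the third follows from the first two.

By the Sauer--Shelah lemma, at most $(n+1)^{d+1}$ sign patterns occur in the definition of $\|\cdot\|_*$. The map $\bb$ is $2\tau\|\X\|$-Lipschitz. Restricting $\vv$ to an $n^{-1/2}$-net of cardinality at most $(3\sqrt n)^d$ thus changes $\|\z\|_*$ by at most $2\tau\|\X\|\|\z\|_2/\sqrt n$. What remains is a maximum of at most $e^{C'd\ell}$ centered Gaussian variables with standard deviation at most $\tau\|\X\|$. Hence $[\|\z\|_*]_q\lesssim\tau\|\X\|(\sqrt{d\ell}+\sqrt q)\lesssim\sqrt\kappa\,\ell$.
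\end{proof}

The following deterministic lemma describes a single step.

\begin{lemma}\label{lem:step}
Let $\|\cc\|_H,\|\cc'\|_H\le h\sqrt m$, where $\eta h\le1/2$. Given $\W,\W'$, set $\D=\W-\W'$ and $\D^+=\D-\eta(\J(\W)^T\cc-\J(\W')^T\cc')$. Then
\begin{align}
\|(\J(\W)-\J(\W'))^T\cc\|_F&\le h\|\D\|_F,\label{eq:Jlip}\\
\|\D^+\|_F^2&\le(1+3\eta h)\|\D\|_F^2-2\eta\ip{\cc-\cc'}{F(\W)-F(\W')}+\frac\eta2\|\cc-\cc'\|_2^2 .\label{eq:step}
\end{align}
If $\cc=F(\W)-\y$, then in addition
\begin{equation}\label{eq:descent}
\Lc(\W-\eta\nabla\Lc(\W))\le\Lc(\W)-\frac\eta2\|\nabla\Lc(\W)\|_F^2 .
\end{equation}
\end{lemma}
\begin{proof}
The Hessian of $\W\mapsto\ip{\cc}{F(\W)}$ is block diagonal with blocks $m^{-1/2}a_k\nabla^2\Phi_{\cc}(\w_k)$. Its norm is at most $h$ everywhere, which proves \eqref{eq:Jlip}. Taylor's formula for $\ip{\cc}{F}$ at $\W$ and for $\ip{\cc'}{F}$ at $\W'$ gives
\[
\ip{\J(\W)^T\cc-\J(\W')^T\cc'}{\D}\ge\ip{\cc-\cc'}{F(\W)-F(\W')}-h\|\D\|_F^2 .
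\]
Moreover,
\[
\eta^2\|\J(\W)^T\cc-\J(\W')^T\cc'\|_F^2\le2\eta^2\beta^2\|\cc-\cc'\|_2^2+2\eta^2h^2\|\D\|_F^2\le\frac\eta2\|\cc-\cc'\|_2^2+\eta h\|\D\|_F^2 .
\]
Expanding $\|\D^+\|_F^2$ yields \eqref{eq:step}. For the last claim, let $\uu=F(\W-\eta\nabla\Lc(\W))-F(\W)$. The loss changes by
\[
\ip{\cc}{\uu}+\tfrac12\|\uu\|_2^2\le\big(-\eta+\tfrac12h\eta^2+\tfrac12\beta^2\eta^2\big)\|\nabla\Lc(\W)\|_F^2,
\]
which implies \eqref{eq:descent}.
\end{proof}

We now define the auxiliary iteration. For a small constant $c_0>0$ depending only on $B$, let
\begin{equation}\label{eq:h}
h_t=\frac{c_0}{T\sqrt{\eta(t+1)}},\qquad\text{so that}\qquad\sum_{t=0}^N\eta h_t\le\frac{3c_0}{\sqrt T}\le\frac16\quad\text{and}\quad h_t\gtrsim\ell^{-3/2}\ \text{ for }t\le N .
\end{equation}
Let $P_t$ be the Euclidean projection onto the closed, convex, symmetric set $\{\cc:\|\cc\|_H\le h_t\sqrt m\}$. Starting from $\tilde\W_0=\W_0$, set
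\[
\tilde\rr_t=F(\tilde\W_t)-\y,\qquad\tilde\W_{t+1}=\tilde\W_t-\eta\,\J(\tilde\W_t)^TP_t(\tilde\rr_t).
\]

\begin{lemma}\label{lem:Lipschitz}
Let $t\le N$. As a function of $\g$, the matrix $\tilde\W_t$ is $\Gamma$-Lipschitz with $\Gamma\lesssim\sqrt\ell$, and each row of $\tilde\W_t-\W_0$ is $\frac12$-Lipschitz. The rows of $\tilde\W_t$ are identically distributed, and $\E F(\tilde\W_t)=\E\y=0$.
\end{lemma}
\begin{proof}
Run the iteration for two values of $\g$, and let $\Delta$ denote the difference between corresponding quantities. Write $\cc_s=P_s(\tilde\rr_s)$. Projections onto convex sets satisfy $\ip{\Delta\cc_s}{\Delta\tilde\rr_s}\ge\|\Delta\cc_s\|_2^2$. Since $\Delta F(\tilde\W_s)=\Delta\tilde\rr_s+\Delta\y$, it follows from \eqref{eq:step} that
\[
\|\Delta\tilde\W_{s+1}\|_F^2+\eta\|\Delta\cc_s\|_2^2\le(1+3\eta h_s)\|\Delta\tilde\W_s\|_F^2+2\eta\|\Delta\y\|_2^2 .
\]
Iterating and using \eqref{eq:h}, we obtain
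\[
\|\Delta\tilde\W_t\|_F^2+\eta\sum_{s<t}\|\Delta\cc_s\|_2^2\le\Gamma^2\|\Delta\g\|_2^2,\qquad\Gamma^2=(2+8B^2)T .
\]
By \eqref{eq:Jlip} and the Cauchy--Schwarz inequality, each row of $\Delta(\tilde\W_t-\W_0)$ has norm at most
\[
\eta\sum_{s<t}\Big(\frac{\beta}{\sqrt m}\|\Delta\cc_s\|_2+h_s\|\Delta\tilde\W_s\|_F\Big)\le\Big(\beta\sqrt{\frac{2T}m}+\frac{3c_0}{\sqrt T}\Big)\Gamma\|\Delta\g\|_2 .
\]
This is at most $\frac12\|\Delta\g\|_2$ by \eqref{eq:width}, provided that $c_0$ is small enough.

The iteration commutes with permutations of the neurons within each half. Now exchange the two halves of $\W_0$ and replace $\g'$ by $-\g'$. Since $\Psi$ and $P_s$ are odd, induction shows that this exchanges the halves of every $\tilde\W_s$ and reverses the signs of $F(\tilde\W_s)$ and $\y$. All these transformations preserve the law of $\g$, which proves the last two assertions.
\end{proof}

Fix $q=(p+13)\ell$. By Markov's inequality, any random variable $\xi$ satisfies
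\begin{equation}\label{eq:Markov}
\PP\big[|\xi|>e[\xi]_q\big]\le d^{-p-13}.
\end{equation}
Each coordinate of $\tilde\rr_t$ is centered and has Lipschitz constant $\lesssim\sqrt\ell$. As $n^{1/q}\le e$, there is a constant $C_2$ such that
\begin{equation}\label{eq:sup}
e\big[\|\tilde\rr_t\|_\infty\big]_q\le C_2\ell\qquad\text{for all }t\le N .
\end{equation}
For $0\le t\le N+1$, let $\Ec_t$ be the event that
\begin{equation}\label{eq:good}
\|\tilde\rr_s\|_H\le h_s\sqrt m,\qquad\|\tilde\rr_s\|_\infty\le C_2\ell,\qquad\K(\tilde\W_s)\succeq\lambda\id\qquad\text{for all }s<t .
\end{equation}
On $\Ec_t$ we have $\tilde\W_s=\W_s$ for all $s\le t$, and \eqref{eq:descent} gives
\begin{equation}\label{eq:energy}
\eta\sum_{s<t}\|\nabla\Lc(\W_s)\|_F^2\le\|\rr_0\|_2^2 .
\end{equation}
The next two lemmas record further consequences of $\Ec_t$.

\begin{lemma}\label{lem:gradient}
Let $t\le N$. On $\Ec_t$ we have $\|\nabla\Lc(\W_t)\|_F\lesssim\|\rr_0\|_2/\sqrt{\eta(t+1)}$.
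\end{lemma}
\begin{proof}
Write $\gamma_s=\|\nabla\Lc(\W_s)\|_F$. The case $t=0$ follows from $\gamma_0\le\beta\|\rr_0\|_2$, so let $t\ge1$. For $s\le t-2$, apply \eqref{eq:step} to $(\W_s,\rr_s)$ and $(\W_{s+1},\rr_{s+1})$. This gives $\gamma_{s+1}^2\le(1+3\eta h_s)\gamma_s^2$. Hence $\gamma_{t-1}^2\le2\gamma_s^2$ for all $s<t$, and \eqref{eq:energy} yields $\gamma_{t-1}^2\le2\|\rr_0\|_2^2/(\eta t)$. Finally, \eqref{eq:Jlip} with $\cc=\rr_{t-1}$ shows that
\[
\|\nabla\Lc(\W_t)-\nabla\Lc(\W_{t-1})\|_F\le(\beta^2+h_{t-1})\,\eta\gamma_{t-1}\le\gamma_{t-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LOO}
Let $t\le N$. On $\Ec_t\cap\Ic$ we have $\|(\W_t-\W_0)\x_i\|_2\lesssim\sqrt\kappa\,\ell^2$ for all $i$.
\end{lemma}
\begin{proof}
We may assume $t\ge1$. Fix $i$ and set $\D_s=\W_s-\W_s^{(i)}$. Let $\cc'_s$ be the vector $F(\W_s^{(i)})-\y$ with its $i$-th entry replaced by zero, so that $\W^{(i)}_{s+1}=\W^{(i)}_s-\eta\J(\W_s^{(i)})^T\cc'_s$. The vector $\rr_s-\cc_s'$ agrees with $F(\W_s)-F(\W_s^{(i)})$ except in the $i$-th entry, where it equals $r_{s,i}$. Thus, for $s<t$,
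\begin{align}
\|\rr_s-\cc_s'\|_2&\le\beta\|\D_s\|_F+C_2\ell,\label{eq:loo1}\\
\ip{\rr_s-\cc_s'}{F(\W_s)-F(\W_s^{(i)})}&\ge\|\rr_s-\cc_s'\|_2^2-C_2^2\ell^2-C_2\ell\,\|\phi'\|_\infty\|\D_s\|_F .\label{eq:loo2}
\end{align}
If $\|\cc_s'\|_H\le2h_s\sqrt m$, then \eqref{eq:step}, \eqref{eq:loo2}, and Young's inequality give
\[
\|\D_{s+1}\|_F^2\le\Big(1+6\eta h_s+\frac\eta T\Big)\|\D_s\|_F^2+C'\eta T\ell^2 .
\]
Suppose that this inequality holds at all steps before $s$. Since $\D_0=0$, we then have $\|\D_s\|_F\lesssim T\ell\lesssim\ell^2$, with a constant independent of $s$. If $s<t$, then Lemma~\ref{lem:norms} and \eqref{eq:loo1} imply
\[
\|\rr_s-\cc'_s\|_H\lesssim\sqrt{\kappa\Lambda}\,\ell^{5/2}.
\]
By \eqref{eq:width} and \eqref{eq:h}, the left hand side is at most $h_s\sqrt m$ when $C$ is large. Hence $\|\cc_s'\|_H\le2h_s\sqrt m$, and the inequality also holds at step $s$. By induction, $\|\D_t\|_F\lesssim\ell^2$.

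By \eqref{eq:energy} we have $\|\W_t-\W_0\|_F^2\le2T\|\rr_0\|_2^2\lesssim n\ell^3$. Using \eqref{eq:I}, we conclude that
\[
\|(\W_t-\W_0)\x_i\|_2\le\|(\W_t^{(i)}-\W_0)\x_i\|_2+\|\D_t\|_F\lesssim\sqrt{\ell/d}\,\big(\sqrt n\,\ell^{3/2}+\ell^2\big)+\ell^2\lesssim\sqrt\kappa\,\ell^2.\qedhere
\]
\end{proof}

The map $F$ can have Lipschitz constant of order $\sqrt\kappa$, which is too large for a direct application of \eqref{eq:Pisier}. Our last lemma isolates the $d+1$ directions that are responsible for this.

\begin{lemma}\label{lem:structure}
Let $\w$ be the first row of $\tilde\W_t$, where $t\le N$. Set $\Sm=\E\K(\tilde\W_t)$, $\MU=\E\phi'(\X\w)$, and $\MU'=\E\phi''(\X\w)$. For all $\cc\in\R^n$,
\[
0\le\cc^T\Sm\cc-\|\X^T(\MU\odot\cc)\|_2^2\lesssim\frac1d\ip{\MU'}{\cc}^2+\Lambda\ell\,\|\cc\|_2^2 .
\]
\end{lemma}
\begin{proof}
The rows of $\tilde\W_t$ are identically distributed, so the middle expression equals $\Var(\nabla\Phi_{\cc}(\w))$. Since $\w$ is $\frac32$-Lipschitz, \eqref{eq:Poincare} bounds this variance by $\frac94\E\|\nabla^2\Phi_{\cc}(\w)\|_F^2$. With $\uu=\cc\odot\phi''(\X\w)$, Lemma~\ref{lem:data}(iii) gives
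\[
\|\nabla^2\Phi_{\cc}(\w)\|_F^2=\uu^T\M^{\odot2}\uu\le\frac1d\ip{\cc}{\phi''(\X\w)}^2+C'\Lambda\ell\|\cc\|_2^2 .
\]
A second application of \eqref{eq:Poincare} yields
\[
\E\ip{\cc}{\phi''(\X\w)}^2\le\ip{\MU'}{\cc}^2+\tfrac94\,\E\|\X^T(\cc\odot\phi'''(\X\w))\|_2^2\le\ip{\MU'}{\cc}^2+C'\kappa\|\cc\|_2^2 .
\]
It remains to use $\kappa/d\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GD}]
We first prove by induction that
\begin{equation}\label{eq:induction}
\PP[\Ec_t^c]\le t\,d^{-p-12}\le d^{-11}\qquad\text{for }0\le t\le N+1 .
\end{equation}
The case $t=0$ is trivial. Assume \eqref{eq:induction} for some $t\le N$, and use the notation of Lemma~\ref{lem:structure}.

\emph{The kernel.} Let $\chi:\R\to\R$ be bounded and Lipschitz. The entries of $\W_0\x_i$ are standard Gaussian. Averaging over the neurons and using Lemma~\ref{lem:LOO}, we find
\[
|\E\chi(\ip{\w}{\x_i})-\E\chi(G)|\lesssim\mathrm{Lip}(\chi)\sqrt{\frac\kappa m}\,\ell^2+\|\chi\|_\infty\PP[(\Ec_t\cap\Ic)^c]\lesssim\frac{\mathrm{Lip}(\chi)+\|\chi\|_\infty}{\ell^2}.
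\]
Take $\chi=\phi'$ and $\chi=(\phi^{(\theta)})^2$. For large $d$ and all $i$ we obtain
\begin{equation}\label{eq:marginals}
|\mu_i|\ge\tfrac12|\E\phi'(G)|\qquad\text{and}\qquad\E\phi^{(\theta)}(\ip{\w}{\x_i})^2\ge\nu .
\end{equation}
By Lemmas~\ref{lem:data} and \ref{lem:Lipschitz}, Theorem~\ref{thm:kernel} now applies to $\tilde\W_t$. As $\Gamma^2\|\M\|q\lesssim\kappa\ell^2$, it gives
\begin{equation}\label{eq:kernelt}
\Sm\succeq2\lambda\id\qquad\text{and}\qquad\Big[\big\|\Sm^{-1/2}\K(\tilde\W_t)\Sm^{-1/2}-\id\big\|\Big]_q\le\frac1{2e}.
\end{equation}
By \eqref{eq:Markov}, \eqref{eq:sup}, and \eqref{eq:kernelt}, outside an event of probability $2d^{-p-13}$ we have
\begin{equation}\label{eq:twoevents}
\K(\tilde\W_t)\succeq\tfrac12\Sm\succeq\lambda\id\qquad\text{and}\qquad\|\tilde\rr_t\|_\infty\le C_2\ell .
\end{equation}

\emph{The residual.} Let $\PI_1$ be the orthogonal projection onto the range of $\diag(\MU)\X$ if $n\ge C_0d$, and let $\PI_1=0$ otherwise. Let $\PI_2$ be the orthogonal projection onto the span of $(\id-\PI_1)\MU'$, and set $\PI_3=\id-\PI_1-\PI_2$. These projections are deterministic. We estimate the three parts of $\tilde\rr_t$ separately.

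On the intersection of $\Ec_t$ with \eqref{eq:twoevents}, it follows from Lemma~\ref{lem:data}(i), \eqref{eq:marginals}, and Lemma~\ref{lem:structure} that
\[
\kappa\|\PI_1\tilde\rr_t\|_2^2\lesssim\|\X^T(\MU\odot\rr_t)\|_2^2\le\rr_t^T\Sm\rr_t\le2\|\nabla\Lc(\W_t)\|_F^2 .
\]
On this event we also have $\|\rr_0\|_2\le C_2\sqrt n\,\ell$. Lemmas~\ref{lem:norms} and \ref{lem:gradient} therefore give
\begin{equation}\label{eq:part1}
\|\PI_1\tilde\rr_t\|_*\lesssim\sqrt{\ell/d}\;\|\nabla\Lc(\W_t)\|_F\lesssim\frac{\sqrt\kappa\,\ell^{3/2}}{\sqrt{\eta(t+1)}} .
\end{equation}

The projection $\PI_2$ has rank at most one, and $\tilde\rr_t$ is centered with Lipschitz constant at most $\beta\Gamma+B\lesssim\sqrt{\kappa\ell}$. Hence $[\|\PI_2\tilde\rr_t\|_2]_q\lesssim\sqrt\kappa\,\ell$, and by Lemma~\ref{lem:norms},
\begin{equation}\label{eq:part2}
\big[\|\PI_2\tilde\rr_t\|_*\big]_q\lesssim\sqrt{\kappa\Lambda}\,\ell^{3/2}.
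\end{equation}

Next, $\|\PI_3\Sm\PI_3\|\lesssim\Lambda\ell$. This follows from Lemma~\ref{lem:structure} if $n\ge C_0d$, and from $\|\Sm\|\le\beta^2\lesssim1$ otherwise. Since
\[
\|\PI_3\J(\tilde\W_t)\|^2\le\|\PI_3\Sm\PI_3\|\,\|\Sm^{-1/2}\K(\tilde\W_t)\Sm^{-1/2}\|,
\]
\eqref{eq:kernelt} implies $[\|\PI_3\J(\tilde\W_t)\|]_q\lesssim\sqrt{\Lambda\ell}$. Apply \eqref{eq:Pisier} to the centered vectors $\PI_3F(\tilde\W_t)$ and $\PI_3\y$, then \eqref{eq:compare} conditionally on $\g$, and then Lemma~\ref{lem:norms}. This yields
\begin{equation}\label{eq:part3}
\big[\|\PI_3\tilde\rr_t\|_*\big]_q\lesssim\Big(\Gamma\big[\|\PI_3\J(\tilde\W_t)\|\big]_q+B\Big)\big[\|\z\|_*\big]_q\lesssim\sqrt{\kappa\Lambda}\,\ell^2 .
\end{equation}

We combine \eqref{eq:twoevents}--\eqref{eq:part3} with \eqref{eq:Markov}, Lemma~\ref{lem:norms}, and $\eta(t+1)\lesssim\ell$. On $\Ec_t$, outside an event of probability $4d^{-p-13}$, both \eqref{eq:twoevents} and
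\[
\|\tilde\rr_t\|_H\lesssim\frac{\sqrt{\kappa\Lambda}\,\ell^{5/2}}{\sqrt{\eta(t+1)}}\lesssim h_t\sqrt{\kappa\Lambda\ell^7}
\]
hold. By \eqref{eq:width}, the latter implies $\|\tilde\rr_t\|_H\le h_t\sqrt m$. Thus $\PP[\Ec_t\setminus\Ec_{t+1}]\le d^{-p-12}$, which proves \eqref{eq:induction}.

\emph{Convergence.} Suppose that $\Ec_{N+1}$ occurs. For $t\le N$ we have $\K(\W_t)\succeq\lambda\id$, and \eqref{eq:descent} gives $\Lc(\W_{t+1})\le(1-\lambda\eta)\Lc(\W_t)$. In particular,
\[
\|\rr_N\|_2^2\le e^{-\lambda T}C_2^2\,n\ell^2\le1/d .
\]
Lemma~\ref{lem:norms} and \eqref{eq:width} show that $\|\cc\|_H\le\sqrt m\|\cc\|_2$ for every $\cc$. By \eqref{eq:Jlip}, we obtain $\|\J(\W)-\J(\W')\|\le\|\W-\W'\|_F$. Hence $\K\succeq\frac\lambda4\id$ on the Frobenius ball of radius $\sqrt\lambda/2$ around $\W_N$.

If $\W_t$ lies in this ball and $\|\rr_t\|_2\le1/2$, then \eqref{eq:descent} applies with $h=1/2$. Since $\|\nabla\Lc(\W_t)\|_F\ge\frac12\sqrt\lambda\|\rr_t\|_2$, it yields
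\[
\Lc(\W_{t+1})\le\Big(1-\frac{\lambda\eta}4\Big)\Lc(\W_t)\qquad\text{and}\qquad\|\W_{t+1}-\W_t\|_F\le\frac4{\sqrt\lambda}\big(\|\rr_t\|_2-\|\rr_{t+1}\|_2\big).
\]
The second bound telescopes, and $4\|\rr_N\|_2/\sqrt\lambda\le\sqrt\lambda/2$ for large $d$. By induction the iterates stay in the ball and both bounds hold for all $t\ge N$. The path has finite length, so it converges, and its limit has zero loss. By Lemma~\ref{lem:data} and \eqref{eq:induction}, the total failure probability is at most $2d^{-11}\le d^{-10}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:LB}}\label{sec:LB}

In this section implicit constants are absolute. The idea is that the labels $y_2,\dots,y_n$ push every neuron with $a_k=-1$ far in the direction $-\x_1$. These neurons then no longer respond to $\x_1$, and the network cannot produce the value $-1$ there.

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
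We use that $0<\phi'<1$, $\phi'(z)+\phi'(-z)=1$, and $0<\phi(z),\phi'(z)\le e^z$. Set
\[
\ell=\log(d),\qquad\eps=\sqrt{n/d},\qquad A=\eps\sqrt{n/m},\qquad\delta=\eps\sqrt\ell+T\ell/\sqrt m,\qquad\gamma=\E\phi'(G)^2 .
\]
The assumptions give $A\ge\sqrt C\,\ell$, $T\delta\le2/\sqrt C$, and $\max\{m,\sqrt d\}\le n\le d$. Let $\z_k(t)\in\R^n$ be the $k$-th column of $\X\W_t^T$, and let $\q_k(t)=\phi'(\z_k(t))$.

\emph{Initialization.} We claim that with probability at least $1-1/d$, for all $k$,
\begin{gather}
\|\M-\id\|\lesssim\eps,\qquad\|\z_k(0)\|_\infty+\|\rr_0\|_\infty\lesssim\sqrt\ell,\qquad\Big\|\frac1m\sum_{j=1}^m\q_j(0)^{\odot2}-\gamma\mathbf1\Big\|_\infty\lesssim\sqrt{\ell/m},\label{eq:init1}\\
-\sum_{i\ge2}M_{1i}\,r_{0,i}\,q_{ki}(0)\simeq\eps\sqrt n .\label{eq:init2}
\end{gather}
The first bound in \eqref{eq:init1} is the standard estimate for the Gram matrix of independent points on the sphere \cite[Theorem 5.58]{Ver}. The others follow from Gaussian concentration and Hoeffding's inequality.

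The left hand side of \eqref{eq:init2} equals $\sum_{i\ge2}|M_{1i}|q_{ki}(0)-\ip{\bb}{F(\W_0)}$, where $b_1=0$ and $b_i=M_{1i}q_{ki}(0)$ for $i\ge2$. Given $\x_1$ and $\W_0$, the terms of the sum are i.i.d., with mean $\frac12\E|M_{12}|\simeq d^{-1/2}$ and subgaussian norm $\lesssim d^{-1/2}$. The sum is therefore $\simeq n/\sqrt d=\eps\sqrt n$ with probability at least $1-d^{-3}$.

For the second term, condition on $\X$, on neuron $k$, and on one neuron of the opposite sign, and note that $\|\bb\|_2\le\|\M-\id\|\lesssim\eps$. By \eqref{eq:init1}, these two neurons contribute $O(\eps\sqrt{n\ell/m})$ to $\ip{\bb}{F(\W_0)}$. The contribution of the others is a centered $O(\eps)$-Lipschitz function of their weights, so it is $O(\eps\sqrt\ell)$ with probability at least $1-d^{-3}$. Both errors are small compared to $\eps\sqrt n$, and a union bound over $k$ proves the claim. The rest of the proof is deterministic.

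\emph{The bulk of the data.} The iteration \eqref{eq:GD} reads
\begin{equation}\label{eq:zdyn}
\z_k(t)=\z_k(0)-\frac{a_k\eta}{\sqrt m}\sum_{s<t}\M\big(\rr_s\odot\q_k(s)\big).
\end{equation}
By the mean value theorem,
\[
\rr_{t+1}=(\id-\eta\bar\K_t)\rr_t,\qquad\bar\K_t=\frac1m\sum_{k=1}^m\diag(\bar\q_k(t))\,\M\,\diag(\q_k(t)),
\]
where $\bar\q_k(t)$ is the average of $\phi'$ over the segment from $\z_k(t)$ to $\z_k(t+1)$. We have $\|\bar\K_t-\diag(\boldsymbol\gamma_t)\|\lesssim\eps$, where $\boldsymbol\gamma_t=\frac1m\sum_k\bar\q_k(t)\odot\q_k(t)\in[0,1]^n$. Hence $\|\id-\eta\bar\K_t\|\le1+O(\eta\eps)$. Since $T\eps\lesssim1$, we find for $\eta t\le T+1$ that
\[
\|\rr_t\|_2\lesssim\sqrt{n\ell}\qquad\text{and}\qquad\|\z_k(t)-\z_k(0)\|_2\lesssim T\sqrt{n\ell/m}.
\]
From now on let $\eta t\le T$. The last bound and \eqref{eq:init1} give $\|\boldsymbol\gamma_t-\gamma\mathbf1\|_2\lesssim T\sqrt{n\ell/m}$, and so $\|(\bar\K_t-\gamma\id)\rr_0\|_2\lesssim\delta\sqrt n$. The error $\e_t=\rr_t-(1-\eta\gamma)^t\rr_0$ satisfies
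\[
\e_{t+1}=(\id-\eta\bar\K_t)\e_t-\eta(1-\eta\gamma)^t(\bar\K_t-\gamma\id)\rr_0 .
\]
Thus $\|\e_t\|_2\lesssim\delta\sqrt n$, and consequently
\[
\big\|\rr_t\odot\q_k(t)-(1-\eta\gamma)^t\,\rr_0\odot\q_k(0)\big\|_2\lesssim\delta\sqrt n .
\]
We combine this with \eqref{eq:init2}, $\sum_{i\ge2}M_{1i}^2\lesssim\eps^2$, and $\eta\sum_{s<t}(1-\eta\gamma)^s\simeq\min\{\eta t,1\}$. The result is
\begin{equation}\label{eq:push}
\pi_k(t):=-\frac\eta{\sqrt m}\sum_{s<t}\sum_{i\ge2}M_{1i}\,r_{s,i}\,q_{ki}(s)\simeq A\min\{\eta t,1\},
\end{equation}
where an error $O(\eta t\,\delta A)$ has been absorbed using that $T\delta$ is small.

\emph{The first input.} Let $u_k(t)$ be the first entry of $\z_k(t)$. By \eqref{eq:zdyn},
\begin{equation}\label{eq:udyn}
u_k(t)=u_k(0)+a_k\pi_k(t)-\frac{a_k\eta}{\sqrt m}\sum_{s<t}r_{s,1}\,\phi'(u_k(s)).
\end{equation}
Since $\sum_ka_k=0$, we have $|r_{s,1}|/\sqrt m\le1+\max_k|u_k(s)|$. For $\eta t\le1$, Gronwall's inequality therefore gives $\max_k|u_k(t)|\lesssim\sqrt\ell+A\eta t$, and the last term in \eqref{eq:udyn} is $O(\sqrt\ell+A(\eta t)^2)$.

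Choose $t_0$ with $\eta t_0\in[c,2c]$, where $c\le1/2$ is small enough that the quadratic term is dominated by \eqref{eq:push} at time $t_0$. If $C$ is then large enough, we obtain for all $t\ge t_0$ and all $k$ with $a_k=-1$ that
\[
u_k(t)\le-3\ell+O\big(T\sqrt{n\ell}\big)\max_{t_0\le s<t}e^{u_k(s)},
\]
where the empty maximum is zero. As $T\sqrt{n\ell}\le\sqrt d$, induction shows that $u_k(t)\le-2\ell$ for these $t$ and $k$. Since $\phi>0$, it follows that $f_{\W_t}(\x_1)\ge-\sqrt m\,d^{-2}\ge-1/2$. Hence $\Lc(\W_t)\ge1/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kernel}}\label{sec:kernel}

Implicit constants and $C'$ now depend only on $\phi,\theta,\nu$. From the previous sections we use only Lemma~\ref{lem:Gauss}. We embed $\K(\W)=\K_1$ in the family
\[
\K_j=\M^{\odot j}\odot\frac1m\sum_{k=1}^m\phi^{(j)}(\X\w_k)\phi^{(j)}(\X\w_k)^T,\qquad\text{for which}\qquad\cc^T\K_j\cc=\frac1m\sum_{k=1}^m\|\nabla^j\Phi_{\cc}(\w_k)\|_F^2 .
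\]
At the top of this hierarchy the mask is close to the identity. Indeed, $\M^{\odot\theta}\succeq\frac12\id$, and $\|\M^{\odot j}\|$ is non-increasing in $j$ by \eqref{eq:Schur}. Schur's product theorem and \eqref{eq:Schur} therefore give
\begin{equation}\label{eq:top}
\E\K_\theta\succeq\frac\nu2\id\qquad\text{and}\qquad\|\K_\theta\|,\ \|\K_{\theta+1}\|\lesssim1 .
\end{equation}
We descend from $j=\theta$ to $j=1$ twice, first for the means and then for the fluctuations. For Gaussian weights the means could be computed from a Hermite expansion. Here their law is unknown, and we use an interpolation inequality of Landau--Kolmogorov type instead.

\begin{lemma}\label{lem:Landau}
Let $\w=\w_k$ be as in Theorem~\ref{thm:kernel}, and let $H$ be a smooth map from $\R^d$ to a Euclidean space that is bounded together with its first two derivatives. For every $s\in(0,1]$,
\[
\E\|\nabla H(\w)\|_F^2\le43\Big(s^{-2}\,\E\|H(\w)\|_F^2+s^2\,\E\|\nabla^2H(\w)\|_F^2\Big).
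\]
\end{lemma}
\begin{proof}
Write $\g_k=s\z+\sqrt{1-s^2}\,\z'$ with independent standard Gaussian vectors $\z,\z'$. It suffices to prove the inequality conditionally on everything except $\z$, so all expectations below refer to $\z$. We have $\w=s\z+\vv(\z)$, where $\vv$ is $\frac s2$-Lipschitz. Let $\A=\E\nabla H(\w)$ and $R=\E\|\nabla^2H(\w)\|_F^2$. Two applications of \eqref{eq:Poincare} give
\[
\E\|\nabla H(\w)-\A\|_F^2\le\tfrac94s^2R\qquad\text{and}\qquad\Var(H(\w)-\A\w)\le\tfrac{81}{16}s^4R .
\]
By the triangle inequality and \eqref{eq:Poincare},
\[
\Var(\A\w)^{1/2}\ge s\|\A\|_F-\Var(\A\vv(\z))^{1/2}\ge\tfrac s2\|\A\|_F .
\]
Therefore $\frac{s^2}4\|\A\|_F^2\le2\E\|H(\w)\|_F^2+\frac{81}8s^4R$. The claim follows from the identity $\E\|\nabla H(\w)\|_F^2=\|\A\|_F^2+\E\|\nabla H(\w)-\A\|_F^2$.
\end{proof}

\begin{lemma}\label{lem:means}
We have $\E\K_j\preceq C'\Sm$ for $1\le j\le\theta$, and $\|\Sm^{-1}\|\lesssim1$.
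\end{lemma}
\begin{proof}
Fix $\cc$ and set $V_j=\cc^T(\E\K_j)\cc$. Apply Lemma~\ref{lem:Landau} to $H=\nabla^{j-1}\Phi_{\cc}$ and average over $k$. This gives
\[
V_j\le43\big(s^{-2}V_{j-1}+s^2V_{j+1}\big),\qquad j\ge2 .
\]
If $V_{j+1}\le aV_j$ for some $a\ge1$, then the choice $s^2=1/(86a)$ yields $V_j\le86^2a\,V_{j-1}$. By \eqref{eq:top} we have $V_{\theta+1}\lesssim\|\cc\|_2^2\lesssim V_\theta$. Downward induction now shows that $\|\cc\|_2^2\lesssim V_\theta\lesssim V_{\theta-1}\lesssim\dots\lesssim V_1$.
\end{proof}

For the fluctuations we use the noncommutative Khintchine inequality. If $\A_1,\A_2,\dots$ are finitely many fixed symmetric $n\times n$ matrices, $z_1,z_2,\dots$ are independent standard Gaussian variables, and $q\ge\max\{2,\log n\}$, then
\begin{equation}\label{eq:NCK}
\Big[\Big\|\sum_iz_i\A_i\Big\|\Big]_q\lesssim\sqrt q\,\Big\|\sum_i\A_i^2\Big\|^{1/2}.
\end{equation}
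This form follows by integrating the tail bound in \cite[Theorem 4.1]{Tro}.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The lower bound on $\Sm$ is contained in Lemma~\ref{lem:means}. Set
\[
\hat\K_j=\Sm^{-1/2}\K_j\Sm^{-1/2},\qquad\alpha_j=\big[\|\hat\K_j\|\big]_q,\qquad\delta=\Gamma\sqrt{\|\M\|q/m}\le1 .
\]
Fix $1\le j<\theta$, and let $\mathbf R=(\M^{\odot j})^{1/2}$, so that $\|\mathbf R\|^2\le\|\M\|$. Let $\e_1,\dots,\e_d$ be the standard basis of $\R^d$, and define
\[
\B_k=\Sm^{-1/2}\diag\big(\phi^{(j)}(\X\w_k)\big)\mathbf R,\qquad\B_{kl}=\frac{\partial\B_k}{\partial W_{kl}}=\Sm^{-1/2}\diag\big(\phi^{(j+1)}(\X\w_k)\odot\X\e_l\big)\mathbf R .
\]
The identity $\M^{\odot j}\odot\uu\uu^T=\diag(\uu)\M^{\odot j}\diag(\uu)$, together with $\sum_l(\X\e_l)(\X\e_l)^T=\M$, shows that
\begin{equation}\label{eq:left}
\frac1m\sum_k\B_k\B_k^T=\hat\K_j\qquad\text{and}\qquad\frac1m\sum_{k,l}\B_{kl}\B_{kl}^T=\hat\K_{j+1}.
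\end{equation}
Since $\|\Sm^{-1}\|\lesssim1$ and $\sum_l\diag(\X\e_l)^2=\id$, we also have
\begin{equation}\label{eq:right}
\|\B_k^T\B_k\|\lesssim\|\M\|\qquad\text{and}\qquad\Big\|\sum_l\B_{kl}^T\B_{kl}\Big\|\lesssim\|\M\| .
\end{equation}
The partial derivatives of $\hat\K_j$ are $\A_{kl}=\frac1m(\B_{kl}\B_k^T+\B_k\B_{kl}^T)$. Using $(\mathbf U+\mathbf U^T)^2\preceq2\mathbf U\mathbf U^T+2\mathbf U^T\mathbf U$, then \eqref{eq:right}, and then \eqref{eq:left}, we obtain
\[
\sum_{k,l}\A_{kl}^2\preceq\frac2{m^2}\sum_{k,l}\big(\B_{kl}\B_k^T\B_k\B_{kl}^T+\B_k\B_{kl}^T\B_{kl}\B_k^T\big)\preceq\frac{C'\|\M\|}m\big(\hat\K_{j+1}+\hat\K_j\big).
\]
Now apply \eqref{eq:Pisier} to the map $\W\mapsto\hat\K_j$, and then \eqref{eq:NCK} conditionally on $\W$. This gives
\begin{equation}\label{eq:recursion}
\big[\|\hat\K_j-\E\hat\K_j\|\big]_q\lesssim\delta\sqrt{\alpha_j+\alpha_{j+1}} .
\end{equation}
By Lemma~\ref{lem:means} we have $\|\E\hat\K_j\|\lesssim1$. Hence $\alpha_j\lesssim1+\sqrt{\alpha_j+\alpha_{j+1}}$. All $\alpha_j$ are finite, so this implies $\alpha_j\lesssim1+\alpha_{j+1}$. Since $\alpha_\theta\lesssim1$ by \eqref{eq:top}, we conclude that $\alpha_j\lesssim1$ for all $j\le\theta$. As $\E\hat\K_1=\id$, the theorem follows from \eqref{eq:recursion} with $j=1$.
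\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $n\le d^2$, gradient descent on a smooth two-layer network interpolates Gaussian labels from the standard initialization at a width that is optimal up to logarithmic factors. The corresponding statement for arbitrary labels is false. Several cases remain open. For $n\gg d^2$ our condition exceeds the counting bound by a factor $n/d^2$. The proof needs bounded curvature and a Lipschitz representation of the labels, so it covers neither the ReLU activation nor independent labels in $\{-1,1\}$. Finally, we have not optimized the logarithmic factor, and the predictions in \cite{MU} suggest that it can be removed.

\appendix

\section{Estimates for random inputs}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
We show that each property fails with probability at most $d^{-12}$. The vectors $\sqrt d\,\x_i$ are isotropic and subgaussian with an absolute constant. Let $\X_I$ consist of the rows of $\X$ indexed by a fixed set $I$. By \cite[Theorem 5.39]{Ver}, with probability at least $1-2e^{-c'u^2}$ all unit vectors $\vv$ satisfy
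\begin{equation}\label{eq:sv}
\Big|\sqrt d\,\|\X_I\vv\|_2-\sqrt{|I|}\Big|\le C'\sqrt d+u .
\end{equation}
Taking $I=\{1,\dots,n\}$ and $u=\sqrt d$ proves (i).

With the required probability, $|M_{ij}|\lesssim\sqrt{\ell/d}$ for all $i\ne j$. In this case $\|\M^{\odot\theta}-\id\|\le d^p(C'\ell/d)^{p+1/2}\le1/2$, which is (ii).

The matrix in (iii) is the Gram matrix of the independent matrices $\x_i\x_i^T-\id/d$ for the Frobenius inner product. They are centered and have Frobenius norm at most one. Their covariance operator has norm at most $2/d^2$, because $\Var(\x_i^T\A\x_i)\le2\|\A\|_F^2/d^2$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tro} bounds the norm of the Gram matrix by $C'(n/d^2+\ell)$, which gives (iii).

For (iv), let $s=\lceil d/\ell\rceil$. There are at most $(n+1)^s\le e^{C'd}$ sets $I$ with $|I|\le s$. By \eqref{eq:sv} with $u$ a large multiple of $\sqrt d$, all of them satisfy $\|\X_I\|^2\le C''$ for a constant $C''$. Set $\tau^2=C''\ell/d$, so that $s\tau^2\ge C''$. For any unit vector $\vv$, fewer than $s$ indices can then satisfy $\ip{\vv}{\x_i}^2>\tau^2$. The sum of $\ip{\vv}{\x_i}^2$ over these indices is at most $C''$.

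Finally, for a fixed matrix $\A$ the function $\x\mapsto\|\A\x\|_2$ is $\|\A\|_F$-Lipschitz, and its mean on the sphere is at most $\|\A\|_F/\sqrt d$. The matrix $\W_t^{(i)}-\W_0$ is independent of $\x_i$. Concentration on the sphere and a union bound over at most $d^{2p+1}$ pairs $(i,t)$ give $\PP[\Ic^c]\le d^{-13}$ if $C_1$ is large. Markov's inequality now yields (v).
\end{proof}

\end{document}
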